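# THE ULRICH COMPLEXITY OF GENERAL INTERSECTIONS OF QUADRICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth quadric, or a smooth intersection of two quadrics, in $N$ variables carries an Ulrich bundle of rank about $2^{N/2}$. We prove that this fails, by an unbounded factor, for a general intersection of three or more quadrics. When the number of quadrics is a small multiple of $N$, the factor is exponential. We also show that, for any fixed number of quadrics, the order $2^{N/2}$ is attained on special smooth intersections.

2020 *Mathematics subject classification:* 14J60, 14M10, 13C14, 15A66

## Introduction

Let $X\subset\mathbf P^{N-1}$ be a smooth complex complete intersection of $c$ quadrics, of dimension $n=N-1-c\ge 1$. A nonzero vector bundle $E$ on $X$ is *Ulrich* if $E(-1),\dots,E(-n)$ have no cohomology. Such bundles exist by a theorem of Herzog, Ulrich and Backelin [9]. Their least rank is the *Ulrich complexity* $\operatorname{uc}(X)$ (see [1]). It is known for two values of $c$. The spinor bundles give

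$$\operatorname{uc}(X)=2^{\lfloor (N-3)/2\rfloor}\qquad(c=1),\tag{0.1}$$

see [3]. The work of Eisenbud and Schreyer [8], completed by Jung, Lee and Moon [10], gives

$$\operatorname{uc}(X)=2^{\lfloor N/2\rfloor-2}\qquad(c=2).\tag{0.2}$$

Thus the second equation does not increase the rank, although the tensor product of two spinor bundles has rank of order $2^N$.

For $c=3$ and $n\ge5$, Lopez and Takahashi [13] recently proved that every Ulrich bundle has rank divisible by

$$2^{2\lfloor (N-5)/4\rfloor-1},\tag{0.3}$$

a number again of order $2^{N/2}$. Dhillon, Ramanathan and Visscher [5] obtained a divisibility theorem for arbitrary smooth complete intersections from $K$-theory. Earlier, Lopez and Raychaudhury [12] had excluded Ulrich bundles of low rank.

These results leave open whether the Ulrich complexity has order $2^{N/2}$ for every fixed number of quadrics. We settle this question: *for general $X$ it has that order only when $c\le2$.*

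For a general intersection of three quadrics we prove (Theorem 5.2)

$$\operatorname{uc}(X)^2\ \ge\ 2^{N-10}\,\frac{N^2+N-8}{N-4},\qquad\text{hence}\qquad \operatorname{uc}(X)>\sqrt{N+5}\;2^{N/2-5}.\tag{0.4}$$

This exceeds (0.3) in every dimension. Some values are shown below.

| $N$ | 11 | 13 | 15 | 17 | 19 | 21 |
|---|---|---|---|---|---|---|
| bound from (0.3) | 2 | 8 | 8 | 32 | 32 | 128 |
| bound from (0.4) | 6 | 13 | 26 | 55 | 113 | 234 |

For a general intersection of $c\ge3$ quadrics we prove (Theorem 6.1 and Corollary 6.2)

$$\operatorname{uc}(X)\ \ge\ 2^{N/2-2c}\left(\frac Nc\right)^{\frac12\lfloor (c-1)/2\rfloor}.\tag{0.5}$$

If $c$ grows with $N$, the exponent $N/2$ itself is exceeded. For $c=\lfloor N/1024\rfloor\ge3$, the inequality (0.5) gives

$$\operatorname{uc}(X)\ \ge\ 2^{(1/2+1/2048)N-6}.\tag{0.6}$$

The word "general" cannot be dropped. For each $c\ge 3$ and each $N\ge c+2$ we construct a smooth $X$ with $\operatorname{uc}(X)\le C_c\,2^{N/2}$, where $C_c$ depends only on $c$ (Theorem 7.2). So for fixed $c$ no bound valid on all smooth members, such as those of [5] and [13], can reach the order of (0.4) or (0.5).

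The proof runs as follows. Suppose that the general $X$ has an Ulrich bundle of rank $r$. As in infinitesimal proofs of the Noether–Lefschetz theorem, some such bundle $E$ then follows every first order change of the equations (Section 1). We regard $E$ as a torsion sheaf on the larger variety $Y$ defined by only $b$ of the quadrics. Varying the other $c-b$ quadrics gives classes in $\operatorname{Ext}^1_Y(E,E)$. Their products span a large subspace of $\operatorname{Ext}^{b-1}_Y(E,E)$, as one sees at the generic point of $X$ (Section 2).

In this particular degree, Serre duality bounds the Ext group by a space of endomorphisms of a module over a Clifford algebra (Sections 3 and 4). That algebra has rank $2^N$ and is generically semisimple, so the upper bound contains the factor $r^2/2^N$. Comparing the two bounds gives the theorems. For $c=3$ and $N$ even, the comparison amounts to counting moduli of vector bundles on a hyperelliptic curve (Remark 5.3).

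The passage from intersections of quadrics to Clifford modules is due to Buchweitz, Eisenbud and Herzog [3] and to Kapranov [11], and it underlies [8] and [10]. The construction in Section 7 extends to several quadrics the one used in [8] for two.

We do not determine the exact order of $\operatorname{uc}(X)$. For three general quadrics, tensoring the bundles of (0.1) and (0.2) gives $\operatorname{uc}(X)=O(2^N)$, and we do not know where the truth lies between this and (0.4).

## Convention

The ground field is $\mathbf C$. We fix a vector space $V$ with basis $e_1,\dots,e_N$ and dual basis $x_1,\dots,x_N$, and put $P=\mathbf C[x_1,\dots,x_N]$. We always assume $1\le c\le N-2$.

Let $\mathcal U\subset (P_2)^c$ be the open set of tuples $q=(q_1,\dots,q_c)$ that define a smooth complete intersection $X=X_q$. Its coordinate ring $R_X=P/(q_1,\dots,q_c)$ is a domain. "General" refers to a dense Zariski open subset of $\mathcal U$. A sheaf and its direct image under a closed embedding are denoted by the same letter. Statements are cited by bare numbers, and formulae by numbers in parentheses.

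## Contents

1. Ulrich bundles that move with the equations
2. Products of deformation classes
3. The Clifford module of an Ulrich bundle
4. Self-extensions on the ambient variety
5. The bound for three quadrics
6. The bound for any number of quadrics
7. Special intersections with small Ulrich bundles

## 1. Ulrich Bundles That Move with the Equations

We first recall the description of Ulrich bundles by resolutions.

**Proposition 1.1.** *Let $E$ be an Ulrich bundle of rank $r$ on $X$, and let $M=\bigoplus_k H^0(X,E(k))$. Then $M$ has a graded free resolution over $P$ of the form*

$$0\to F_c\xrightarrow{\partial_c}\cdots\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0,\qquad F_i=P(-i)^{\beta_i},\quad \beta_i=2^c\,r\binom ci .\tag{1.1}$$

*Conversely, every nonzero graded $R_X$-module with a linear $P$-free resolution of length $c$, generated in degree $0$, arises in this way from an Ulrich bundle.*

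*Proof.* See [7], Section 2. The degree of $X$ is $2^c$, and Ulrich sheaves on a smooth variety are locally free. $\square$

From now on $M$ denotes the module attached to $E$ in 1.1.

**Definition 1.2.** We call $E$ *movable* if for every $(g_1,\dots,g_c)\in(P_2)^c$ there is an exact sequence of graded $P$-modules

$$0\to M\xrightarrow{\ \iota\ }M'\xrightarrow{\ \pi\ }M\to0$$

such that $q_l\,z=\iota(g_l\,\pi(z))$ for all $z\in M'$ and all $l$.

**Proposition 1.3.** *For each $r\ge1$ there is a dense open set $\mathcal U_r\subset\mathcal U$ with the following property. If $q\in\mathcal U_r$ and $X_q$ has an Ulrich bundle of rank $r$, then $X_q$ has a movable Ulrich bundle of rank $r$.*

*Proof.* Consider tuples $(q,\partial_1,\dots,\partial_c,\tau_1,\dots,\tau_c)$. Here $q\in\mathcal U$, the $\partial_i$ and $\tau_l$ are matrices of linear forms of sizes $\beta_{i-1}\times\beta_i$ and $\beta_1\times\beta_0$, and

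$$\partial_i\partial_{i+1}=0,\qquad \partial_1\tau_l=q_l\cdot\mathrm{Id}.\tag{1.2}$$

Let $Z$ be the set of such tuples for which the complex $F=(F_i,\partial_i)$ is acyclic.

By the Buchsbaum–Eisenbud criterion ([2], §1.4), acyclicity means that for each $i$ the minors of $\partial_i$ of order $\beta_i-\beta_{i+1}+\beta_{i+2}-\cdots$ generate an ideal of codimension at least $i$. These ideals are homogeneous, so the condition is open. Thus $Z$ is a locally closed subset of an affine space. By 1.1, its image in $\mathcal U$ is the set of those $q$ for which $X_q$ has an Ulrich bundle of rank $r$.

If this image is not dense, let $\mathcal U_r$ be the complement of its closure. Otherwise, by generic smoothness, some component of $Z$ has a nonempty smooth open subset $Z'$ on which the projection to $\mathcal U$ is smooth. Let $\mathcal U_r$ be the image of $Z'$.

Take a point of $Z'$ over $q$, and put $M=\operatorname{coker}\partial_1$. Given $(g_l)$, lift the tangent vector $(-g_l)$ to a tangent vector of $Z'$ at this point. We obtain a solution of (1.2) over $\mathbf C[\varepsilon]/(\varepsilon^2)$, with $q_l$ replaced by $q_l-\varepsilon g_l$. The corresponding complex $F'$ fits into an exact sequence of complexes $0\to F\to F'\to F\to0$.

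Since $H_1(F)=0$, the module $M'=H_0(F')$ is an extension of $M$ by $M$, on which $\varepsilon$ acts as $\iota\pi$. The second equation in (1.2) shows that $q_l-\varepsilon g_l$ annihilates $M'$. This is the condition in 1.2. $\square$

## 2. Products of Deformation Classes

In Sections 2–4 we fix an integer $b$ with $1\le b<c$, and put

$$R=P/(q_1,\dots,q_b),\qquad Y=\operatorname{Proj}R\supset X .$$

We use the following standard consequence of the Koszul resolution.

**Lemma 2.1.** *Let $\mathcal O$ be a regular local ring with residue field $L$ and regular system of parameters $(u_l)$. Let $D$ be a finite dimensional $L$-vector space. As an algebra under the Yoneda product,*

$$\operatorname{Ext}^*_{\mathcal O}(D,D)=\operatorname{End}_L(D)\otimes_L\Lambda,$$

*where $\Lambda$ is the exterior algebra over $L$ on classes $\theta_l$ of degree one dual to the $u_l$. An extension $0\to D\xrightarrow{\iota}D'\xrightarrow{\pi}D\to0$ on which each $u_l$ acts as $\iota a_l\pi$ has class $\sum_l a_l\otimes\theta_l$.*

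**Proposition 2.2.** *If $E$ is a movable Ulrich bundle on $X$ and $1\le j\le c-b$, then*

$$\dim\operatorname{Ext}^j_Y(E,E)\ \ge\ \binom{c-b}{j}\dim (R_X)_{2j}.$$

*Proof.* Let $\eta$ be the generic point of $X$, and let $x$ be a nonzero linear form. The ring $\mathcal O=\mathcal O_{Y,\eta}$ is regular, with parameters $u_l=q_l/x^2$ for $b<l\le c$. Its residue field $L$ is the function field of $X$. Taking stalks is exact, so it defines a ring homomorphism

$$\operatorname{Ext}^*_Y(E,E)\longrightarrow\operatorname{Ext}^*_{\mathcal O}(E_\eta,E_\eta).\tag{2.1}$$

Let $l>b$ and $g\in P_2$. Apply 1.2 to the tuple with $g$ in the $l$-th place and zeros elsewhere. The resulting module $M'$ is annihilated by $q_1,\dots,q_b$, so it defines a class $\xi_l(g)\in\operatorname{Ext}^1_Y(E,E)$. By 2.1, the image of this class under (2.1) is $(g/x^2)\,\mathrm{Id}\otimes\theta_l$.

For $b<l_1<\dots<l_j\le c$, the product $\xi_{l_1}(g_1)\cdots\xi_{l_j}(g_j)$ therefore has image

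$$\frac{g_1\cdots g_j}{x^{2j}}\ \mathrm{Id}\otimes\theta_{l_1}\cdots\theta_{l_j}.$$

The monomials $\theta_{l_1}\cdots\theta_{l_j}$ are linearly independent over $L$. The products $g_1\cdots g_j$ span $(R_X)_{2j}$, and division by $x^{2j}$ embeds this space in $L$. Hence the images span a complex vector space of the stated dimension. $\square$

## 3. The Clifford Module of an Ulrich Bundle

In this section $E$ is any Ulrich bundle of rank $r$ on $X$. Let $T=\mathbf C[t_1,\dots,t_b]$, with every $t_l$ of degree $2$.

**Proposition 3.1.** *There are a graded free $T$-module $B=\bigoplus_{i\ge0}B_i$ of rank $4^c r$ and $T$-linear maps $\gamma(v):B\to B$ of degree one, linear in $v\in V$, with the following properties.*

(1) *$\gamma(v)^2=t_1q_1(v)+\dots+t_bq_b(v)$.*

(2) *The modules $G_i=B_i^*\otimes R(-i)$, with differential $\sum_a{}^t\gamma(e_a)\otimes x_a$, form a free resolution of $M$ over $R$.*

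*Proof.* We apply the construction of Shamash and Eisenbud ([6], Section 7) to the resolution (1.1). It provides $P$-linear maps $\sigma_\alpha:F_i\to F_{i+2|\alpha|-1}$ for $\alpha\in\mathbf Z_{\ge0}^b$, with $\sigma_0=\partial$ and

$$\Big(\sum_\alpha t^\alpha\sigma_\alpha\Big)^2=\sum_{l=1}^b t_lq_l .$$

Moreover, if $T^\vee$ is the graded dual of $T$, then $T^\vee\otimes_{\mathbf C} (F\otimes_PR)$ with differential $\sum t^\alpha\otimes\sigma_\alpha$ resolves $M$ over $R$.

In the graded case $\sigma_\alpha$ can be chosen homogeneous of internal degree $2|\alpha|$. Since $F_i$ is generated in degree $i$, all entries of $\sigma_\alpha$ are then linear forms. Put $B=T\otimes(F\otimes_P\mathbf C)^*$, with $(F_i\otimes_P\mathbf C)^*$ in degree $i$, and put $\gamma(v)=\sum t^\alpha\otimes{}^t\sigma_\alpha(v)$. Then (1) and (2) hold, and the rank of $B$ is $\sum\beta_i=4^cr$. $\square$

We write $\mu_i:V\otimes B_i\to B_{i+1}$ for the map $v\otimes z\mapsto\gamma(v)z$. Let $K\subset V\otimes V$ be the subspace dual to the quotient $R_2$ of $V^*\otimes V^*$.

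**Lemma 3.2.**

(1) *Every $\mu_i$ is surjective.*

(2) *$M_0=B_0^*$ and $M_1=(\ker\mu_0)^*$.*

(3) *For $i\ge1$, the kernel of $\mu_i$ is $(1\otimes\mu_{i-1})(K\otimes B_{i-1})$.*

*Proof.* The resolution in 3.1(2) gives $M_0=B_0^*$ in internal degree $0$. In degrees $1$ and $i+1\ge2$ it gives exact sequences

$$0\to B_1^*\to B_0^*\otimes V^*\to M_1\to0,\qquad 0\to B_{i+1}^*\to B_i^*\otimes V^*\to B_{i-1}^*\otimes R_2 .$$

The assertions follow by duality. $\square$

**Definition 3.3.** For $m\ge0$, let $A_m$ be the space of $T$-linear endomorphisms of $B$ of degree $m$ that commute with every $\gamma(v)$. Put $A=\bigoplus_m A_m$.

The next lemma is an instance of Koszul duality for modules (see [14]). We include the short proof.

**Lemma 3.4.** *Restriction to $B_0$ identifies $A_m$ with the kernel of*

$$\sum_a\gamma(e_a)\otimes x_a:\ B_m\otimes M_0\longrightarrow B_{m+1}\otimes M_1.\tag{3.1}$$

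*Proof.* By 3.2(2), this kernel consists of the linear maps $\varphi_0:B_0\to B_m$ such that $\mu_m(1\otimes\varphi_0)$ vanishes on $\ker\mu_0$. The restriction of an element of $A_m$ has this property, and it determines that element by 3.2(1).

Conversely, let $\varphi_0$ lie in the kernel. We construct maps $\varphi_i:B_i\to B_{i+m}$ with $\varphi_i\gamma(v)=\gamma(v)\varphi_{i-1}$ for all $v$. The hypothesis gives $\varphi_1$. Suppose that $\varphi_0,\dots,\varphi_i$ are constructed, with $i\ge1$. For $\sum\kappa_{aa'}e_a\otimes e_{a'}\in K$ and $z\in B_{i-1}$ we have

$$\sum\kappa_{aa'}\,\gamma(e_a)\,\varphi_i\big(\gamma(e_{a'})z\big)=\sum\kappa_{aa'}\,\gamma(e_a)\gamma(e_{a'})\,\varphi_{i-1}(z)=0,$$

where the last equality is 3.2(3) for $\mu_{i+m}$. By 3.2(3) for $\mu_i$, the map $\mu_{i+m}(1\otimes\varphi_i)$ therefore factors through $\mu_i$. This defines $\varphi_{i+1}$.

The resulting map $\varphi$ commutes with every $\gamma(v)$, and hence with every $\sum t_lq_l(v)$. Since $q_1,\dots,q_b$ are linearly independent, it commutes with each $t_l$. $\square$

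**Proposition 3.5.** *If $q_1$ is nondegenerate, then*

$$\dim A_m\ \le\ 2^{4c-N}r^2\binom{\lfloor m/2\rfloor+b-1}{b-1}.$$

*Proof.* *Step 1.* We bound the rank of $A$ over $T$. Let $\Omega$ be an algebraic closure of the fraction field of $T$, and put $\nu=4^cr$. The form $\sum t_lq_l$ is nondegenerate over $\Omega$. By 3.1(1), $B\otimes_T\Omega$ is a module of dimension $\nu$ over its Clifford algebra. The space $A\otimes_T\Omega$ embeds in the endomorphism algebra of this module.

If $N$ is even, the Clifford algebra is a matrix algebra of size $2^{N/2}$. The endomorphism algebra then has dimension $\nu^2/2^N$.

If $N$ is odd, the Clifford algebra is a product of two matrix algebras of size $2^{(N-1)/2}$, and the automorphism $v\mapsto-v$ exchanges the factors. The operator equal to $(-1)^i$ on $B_i$ is $T$-linear and anticommutes with every $\gamma(v)$. So the two simple modules occur with the same multiplicity $\nu/2^{(N+1)/2}$, and the endomorphism algebra again has dimension $\nu^2/2^N$.

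In both cases $s:=\operatorname{rank}_TA\le2^{4c-N}r^2$.

*Step 2.* Restriction embeds $A$ in $\operatorname{Hom}_{\mathbf C}(B_0,B)$. This is a free $T$-module with a homogeneous basis in nonnegative degrees. Since $A$ has rank $s$, the projection to a suitable set of $s$ coordinates is injective on $A$. Hence

$$A_m\hookrightarrow T_{m-d_1}\oplus\dots\oplus T_{m-d_s}$$

for some $d_1,\dots,d_s\ge0$. Each summand is zero or a space of forms of ordinary degree at most $\lfloor m/2\rfloor$ in $b$ variables. The bound follows. $\square$

## 4. Self-Extensions on the Ambient Variety

We now assume that $Y$ is smooth and that $m:=N-2b$ is nonnegative. Then $\omega_Y=\mathcal O_Y(-m)$ and $\dim Y=m+b-1$. Serre duality reads

$$\operatorname{Ext}^i_Y(E,E)^*\cong\operatorname{Ext}^{m+b-1-i}_Y(E,E(-m)).\tag{4.1}$$

Sheafifying the resolution in 3.1(2) gives a first quadrant spectral sequence

$$\mathsf E_1^{i,k}=B_i\otimes H^k(X,E(i-m))\ \Longrightarrow\ \operatorname{Ext}_Y^{i+k}(E,E(-m)).\tag{4.2}$$

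**Proposition 4.1.** *If $q_1$ is nondegenerate, then every Ulrich bundle $E$ of rank $r$ on $X$ satisfies*

$$\dim\operatorname{Ext}^{b-1}_Y(E,E)\ \le\ 2^{4c-N}r^2\binom{\lfloor N/2\rfloor-1}{b-1}.$$

*Proof.* By (4.1) we must bound $\operatorname{Ext}_Y^m(E,E(-m))$. The terms of total degree $m$ in (4.2) are $B_{m-k}\otimes H^k(X,E(-k))$. They vanish for $1\le k\le n$ because $E$ is Ulrich, and for $k>n$ because $\dim X=n$. So the group is a quotient of $\mathsf E_2^{m,0}$.

Since $M_{-1}=0$, the space $\mathsf E_2^{m,0}$ is the kernel of (3.1), which is $A_m$ by 3.4. Now apply 3.5, noting that $\lfloor m/2\rfloor+b=\lfloor N/2\rfloor$. $\square$

## 5. The Bound for Three Quadrics

For $c=3$ and $b=2$, the estimate 4.1 can be replaced by an equality. The Riemann–Roch calculation below is similar to the one made on $X$ in [13].

**Lemma 5.1.** *Let $c=3$ and $b=2$, and suppose that $Y$ is smooth. For an Ulrich bundle $E$ of rank $r$ on $X$,*

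$$\dim\operatorname{Ext}^1_Y(E,E)=\dim\operatorname{End}(E)+2^{9-N}(N-4)\,r^2 .$$

*Proof.* Here $m=N-4=n$. A term of total degree less than $m$ in (4.2) involves a twist $E(i-m)$ with $-n\le i-m\le-1$, so it vanishes. By (4.1), $\operatorname{Ext}^i_Y(E,E)=0$ for $i\ge2$. It remains to compute

$$\chi_Y(E,E)=\sum_i(-1)^i\dim\operatorname{Ext}_Y^i(E,E).$$

Put $z=\operatorname{ch}\mathcal O(-1)$ and $y=1-z$. One of $X$ and $Y$ has odd dimension. By the Lefschetz theorem, its rational cohomology in even degrees is generated by the hyperplane class. Using Grothendieck–Riemann–Roch for $X\subset Y$ when that variety is $X$, we see that the Chern character of $E$ on $Y$ is a polynomial $f$ in $y$.

Push forward to $\mathbf P^{N-1}$ and use (1.1). This gives

$$f\cdot(1-z^2)^2\equiv 8r(1-z)^3\pmod{y^N}.$$

Since $y^{N-2}=0$ on $Y$, it follows that $f=8r(1-z)/(1+z)^2$ on $Y$. The dual class is obtained by replacing $z$ with $z^{-1}$, and equals $-zf$. So $\chi_Y(E,E)$ is the Euler characteristic on $\mathbf P^{N-1}$ of the class

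$$-zf^2(1-z^2)^2=-64r^2\,\frac{(1-y)\,y^4}{(2-y)^2}.$$

For $0\le k\le N-1$, the class $y^k$ is that of a linear subspace and has Euler characteristic $1$. Hence the Euler characteristic of a series $\Phi(y)$ is the coefficient of $y^{N-1}$ in $\Phi(y)/(1-y)$. The coefficient of $y^{N-5}$ in $(2-y)^{-2}$ is $(N-4)2^{3-N}$. Therefore $\chi_Y(E,E)=-2^{9-N}(N-4)r^2$. $\square$

**Theorem 5.2.** *Let $N\ge5$, and let $X\subset\mathbf P^{N-1}$ be a general intersection of three quadrics. Then*

$$\operatorname{uc}(X)^2\ \ge\ 2^{N-10}\,\frac{N^2+N-8}{N-4}\ >\ 2^{N-10}(N+5).$$

*Proof.* Only finitely many positive integers $r$ violate the first inequality when put in place of $\operatorname{uc}(X)$. Take $q$ in the intersection of the corresponding sets $\mathcal U_r$, and such that $Y=\{q_1=q_2=0\}$ is smooth.

Suppose that $r=\operatorname{uc}(X_q)$ is one of these integers. By 1.3 there is a movable Ulrich bundle $E$ of rank $r$. An Ulrich bundle that is not stable is an extension of Ulrich bundles of smaller rank ([4], Theorem 2.9). Hence $E$ is stable and $\operatorname{End}(E)=\mathbf C$. Now 2.2 with $j=1$ and 5.1 give

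$$\frac{N(N+1)}2-3\ \le\ 1+2^{9-N}(N-4)\,r^2.\tag{5.1}$$

This is the first inequality for $r$, a contradiction. The second inequality holds because $(N-4)(N+5)=N^2+N-20$. $\square$

**Remark 5.3.** Let $N=2g+2$. The pencil spanned by $q_1$ and $q_2$ defines a hyperelliptic curve of genus $g$. The right hand side of (5.1) equals $s^2(g-1)+1$ with $s=2^{4-g}r$, which is the number of moduli of stable bundles of rank $s$ on that curve. The left hand side is the number of parameters for the third quadric. For $N=6$ and $r=1$ the left side is $18$ and the right side is $17$. So we recover the fact that a general K3 surface of degree $8$ has no Ulrich line bundle.

## 6. The Bound for Any Number of Quadrics

With more equations we can use longer products in 2.2.

**Theorem 6.1.** *Let $3\le c\le N-2$, and let $X\subset\mathbf P^{N-1}$ be a general intersection of $c$ quadrics. For every integer $j$ with $1\le j\le(c-1)/2$,*

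$$\operatorname{uc}(X)^2\ \ge\ 2^{N-4c}\,\binom{c-j-1}{j}\,\binom{\lfloor N/2\rfloor-1}{j}^{-1}\dim(R_X)_{2j}.$$

*Proof.* Put $b=j+1$. Then $j\le c-b$ and $N-2b\ge N-c-1\ge1$. The right hand side does not depend on $q\in\mathcal U$, and only finitely many positive integers $r$ have a smaller square. Take $q$ in the intersection of the corresponding sets $\mathcal U_r$, and such that $q_1$ is nondegenerate and $Y$ is smooth.

If $X_q$ had an Ulrich bundle of one of these ranks $r$, it would have a movable one $E$ by 1.3. Then 2.2 and 4.1 would give

$$\binom{c-j-1}{j}\dim(R_X)_{2j}\ \le\ \dim\operatorname{Ext}^j_Y(E,E)\ \le\ 2^{4c-N}r^2\binom{\lfloor N/2\rfloor-1}{j},$$

contrary to the choice of $r$. $\square$

**Corollary 6.2.** *Let $X$ be as in 6.1, and put $j=\lfloor(c-1)/2\rfloor$.*

(1) *$\operatorname{uc}(X)\ge2^{N/2-2c}(N/c)^{j/2}$. In particular, for fixed $c\ge3$ the ratio $\operatorname{uc}(X)/2^{N/2}$ tends to infinity with $N$.*

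(2) *If $c\le N/1024$, then $\operatorname{uc}(X)\ge2^{(N+c)/2-5}$.*

*Proof.* The Hilbert series $(1+z)^c/(1-z)^{N-c}$ of $R_X$ dominates $(1+z)^N$ coefficient by coefficient. Hence

$$\dim(R_X)_{2j}\ \ge\ \binom N{2j}\ \ge\ \binom{\lfloor N/2\rfloor}{j}^2 .$$

We also have

$$\binom{\lfloor N/2\rfloor}{j}\ge\Big(\frac{\lfloor N/2\rfloor}{j}\Big)^j\ge\Big(\frac{N-1}{c-1}\Big)^j\ge\Big(\frac Nc\Big)^j.$$

So (1) follows from 6.1. If $N/c\ge2^{10}$, then $(N/c)^{j/2}\ge2^{5j}\ge2^{5c/2-5}$, which gives (2). $\square$

Taking $c=\lfloor N/1024\rfloor$ in (2), we obtain (0.6).

## 7. Special Intersections with Small Ulrich Bundles

Finally we show that these bounds fail on some smooth intersections. For two quadrics, Eisenbud and Schreyer [8] combine two spinor matrices and then restrict to a linear subspace. We do the same with $c$ matrices.

**Lemma 7.1.** *Let $W$ be a vector space of even dimension $w$ with a nondegenerate symmetric form $(\ ,\ )$. Let $q\in\mathcal U$, and suppose that linear maps $a_1,\dots,a_c:V\to W$ satisfy*

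$$(a_iv,a_jv)=\delta_{ij}\,q_i(v)\qquad(v\in V).$$

*Then $X_q$ has an Ulrich bundle of rank $2^{w/2-1-c}$.*

*Proof.* Let $S^0\oplus S^1$ be the spinor module of $W$, with superscripts read modulo $2$. Each summand has dimension $2^{w/2-1}$. Clifford multiplication by $a_iv$ is an odd operator $\psi_i$ whose entries are linear forms on $V$, and

$$\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}q_i.$$

With $I$ running over the subsets of $\{1,\dots,c\}$, put

$$F_p=\bigoplus_{|I|=p}\big(S^p\otimes P(-p)\big)\,[I],\qquad \partial(s[I])=\sum_{i\in I}\psi_is\,[I\setminus\{i\}].$$

Then $\partial^2=0$, because distinct $\psi_i$ anticommute. Define $h_l(s[I])=\psi_ls\,[I\cup\{l\}]$ if $l\notin I$, and $h_l(s[I])=0$ otherwise. The same relations give $\partial h_l+h_l\partial=q_l$.

So the homology of $F$ is annihilated by $(q_1,\dots,q_c)$, and $F$ is exact at every prime of height less than $c$. Since $F$ has length $c$, the acyclicity lemma ([2], §1.4) shows that it resolves the $R_X$-module $H_0(F)$. By 1.1, this module comes from an Ulrich bundle of rank $r$, where $2^cr=\operatorname{rank}F_0=2^{w/2-1}$. $\square$

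**Theorem 7.2.** *For every $c\ge3$ and $N\ge c+2$ there is a smooth complete intersection $X\subset\mathbf P^{N-1}$ of $c$ quadrics with*

$$\operatorname{uc}(X)<C_c\,2^{N/2},\qquad \log_2C_c=c\,2^{c-2}-c-1 .$$

*In particular, $\operatorname{uc}(X)<2^{N/2+2}$ for some smooth intersection of three quadrics.*

*Proof.* Put $d=2^{c-1}$. Consider the Clifford algebra on $c-1$ anticommuting generators of square $-1$, with its monomial basis. Let $\Gamma_1$ be the identity, and let $\Gamma_2,\dots,\Gamma_c$ be the left multiplications by the generators. The latter are signed permutation matrices of square $-1$, so they are orthogonal and skew-symmetric. Hence

$${}^t\Gamma_i\Gamma_j+{}^t\Gamma_j\Gamma_i=2\delta_{ij}\,\mathrm{Id}.$$

Let $k$ be the least integer with $kd\ge N+(c-1)d$. Then $k\ge c$, and $w:=kd$ is even and less than $N+cd$. Give $W=(\mathbf C^d)^k$ the standard form, and write its vectors as $v=(v_1,\dots,v_k)$. Define

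$$a_iv=\big(l^{\,i}\,\Gamma_iv_l\big)_{1\le l\le k},\qquad Q_i(v)=\sum_{l=1}^k l^{2i}(v_l,v_l)\qquad(1\le i\le c).$$

Then $(a_iv,a_jv)=\delta_{ij}Q_i(v)$.

Suppose that $\sum t_i\,dQ_i$ vanishes at $v$ for some $t\ne0$. Then $\big(\sum_it_il^{2i}\big)v_l=0$ for every $l$. The polynomial $\sum_{i=1}^c t_iz^i$ has at most $c-1$ nonzero roots, so at most $c-1$ of the $v_l$ are nonzero. Thus the differentials $dQ_i$ are independent outside a finite union $\Sigma$ of subspaces of dimension $(c-1)d$.

Since $N+(c-1)d\le w$, a general $N$-dimensional subspace $V\subset W$ meets $\Sigma$ only at the origin. By Bertini's theorem, the restrictions $q_i=Q_i|_V$ define a smooth complete intersection $X$. By 7.1 it has an Ulrich bundle of rank $2^{w/2-1-c}<C_c\,2^{N/2}$. $\square$

**Corollary 7.3.** *Fix $c\ge3$. The Ulrich complexity of a general intersection of $c$ quadrics in $\mathbf P^{N-1}$, divided by the least Ulrich complexity of a smooth one, is at least $\kappa_c\,N^{\frac12\lfloor(c-1)/2\rfloor}$ for a constant $\kappa_c>0$.*

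*Proof.* Combine 6.2(1) and 7.2. $\square$
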